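\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[mathscr]{euscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hom}{\operatorname{Hom}_{\mathbb{Z}}}

\begin{document}
\title[A Short Proof for Exotic Combinatorial Formulae]{A Short Proof of the Chrisman--Manturov Theorems \\ on Parity and Exotic Combinatorial Formulae}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chrisman and Manturov used parity to construct Gauss diagram formulae for virtual knots that are of Kauffman finite-type but not of Goussarov-Polyak-Viro (GPV) finite-type. We give short proofs of their three theorems. One product formula identifies their odd arrow group with a truncated polynomial ring. Its coefficients give the rank, an integral basis of formulae, and virtualization invariant formulae of every order. That the formulae are not of GPV finite-type is seen by replacing arrows with parallel copies. The same device treats the even and odd parts of a GPV formula, with no hypothesis on classical knots.
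\newline
\newline
\emph{Keywords:} virtual knot, parity, Polyak algebra, finite-type invariant, odd writhe
\end{abstract}
\maketitle

\section{Introduction}

A combinatorial formula, in the sense of Polyak and Viro \cite{PV}, computes a knot invariant as a weighted count of small subdiagrams of a Gauss diagram. For virtual knots, the invariants obtained in this way are those of GPV finite-type \cite{GPV}. They form a proper subclass of Kauffman's finite-type invariants \cite{KaV,C1,C2}.

Chrisman and Manturov \cite{CM} reached more of Kauffman's class by letting the weights depend on a parity \cite{Ma}, which marks each arrow as even or odd. Their formulae of order $\le n$ are functionals on a group $\mathscr{Q}_n$ of labelled diagrams. We reprove their three theorems and keep their numbering. Diagrams lie on $S^1$ (virtual knots) or on $\R$ (long virtual knots), and $I_n[P]$ sends a diagram to the sum in $\mathscr{Q}_n$ of its subdiagrams, labelled by the parity $P$.

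\begin{theorem}\label{T1}
For every parity $P$ and every $F\in\Hom(\mathscr{Q}_n,\Q)$, the function $v_F=F\circ I_n[P]$ is an invariant. When $P$ is a parity of flat virtual knots, $v_F$ is of Kauffman finite-type of order $\le n$.
\end{theorem}
\begin{proof} This is Lemma \ref{inv}. \end{proof}

The main results concern three quotients of $\mathscr{Q}_n$. In $\mathscr{T}_n$, every diagram containing an even arrow is set to zero. In $\mathscr{E}_n$, every diagram containing an odd arrow is set to zero. In $\mathscr{O}_n$, every diagram with fewer than $n$ arrows or with no odd arrow is set to zero. Call a functional \emph{reduced} if it vanishes on the empty diagram.

\begin{theorem}\label{T2}
Let $n\ge1$. Put $\rho=n$ on $S^1$ and $\rho=n(n+3)/2$ on $\R$.
\begin{enumerate}
\item[(a)] The group $\mathscr{T}_n$ is free abelian of rank $\rho+1$. The reduced elements of $\Hom(\mathscr{T}_n,\Z)$ form a free $\Z$-module of rank $\rho$, and a basis of this module is a $\Q$-basis of the reduced elements of $\Hom(\mathscr{T}_n,\Q)$.
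\item[(b)] For the Gaussian parity, every nonzero reduced functional on $\mathscr{T}_n$ gives an invariant of Kauffman finite-type that is not of GPV finite-type. In particular, so does each member of a basis in (a).
\item[(c)] There is a virtualization invariant combinatorial formula $V_n$ of order $n$. For every parity, its invariant is either identically zero or not of GPV finite-type. For the Gaussian parity it is not zero.
\end{enumerate}
\end{theorem}
\begin{proof} The three parts are Lemmas \ref{ring}, \ref{gauss} and \ref{virt}. \end{proof}

Two points in the wording of \cite{CM} have been made precise here. There, $\rho$ is called the rank of $\Hom(\mathscr{T}_n,\Q)$, which is a vector space, and the constant invariant is left out of the count. Also, the alternative ``identically zero'' in (c) is not mentioned there, but it cannot be dropped (see the Appendix).

\begin{theorem}\label{T3}
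A homogeneous GPV formula $F$ of order $n$ has an even part $F^e$ and an odd part $F^o$, which are combinatorial formulae on $\mathscr{E}_n$ and $\mathscr{O}_n$ respectively, such that for every parity $P$
\[
\langle F,I(\cdot)\rangle=\langle\langle F^e,I[P](\cdot)\rangle\rangle+\langle\langle F^o,I[P](\cdot)\rangle\rangle .
\]
Suppose that $P$ is the Gaussian parity and that the left side is nonconstant, for instance nonconstant on classical knots. Then both summands are of Kauffman finite-type, and neither is of GPV finite-type of any order.
\end{theorem}
\begin{proof} Combine Lemmas \ref{split} and \ref{parts}. \end{proof}

The proof of Theorem \ref{T2} in \cite{CM} starts from invariants. It expands them in discrete Taylor series to find formulae, verifies the relations with discrete derivatives, and obtains the rank from exact sequences of auxiliary groups. We replace these steps by one explicit isomorphism, given by the product (\ref{phi}). To exclude GPV finite-type, \cite{CM} relies on the twist lattice theorem of \cite{C1} and the virtualization theorem of \cite{C2}. We use a count of subdiagrams instead. For Theorem \ref{T3} we need neither the functorial map nor a check of the relations for the odd part. The only outside input is the description of virtual knots by moves on Gauss diagrams.

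Several ingredients are not new. The proof of Theorem \ref{T1} is that of \cite{GPV,CM} in compressed notation. From \cite{CM} come the signed counts of odd arrows and their powers, the commutation of endpoints in $\mathscr{T}_n$, and the idea of making a diagram odd by adding short arrows around its tails. For the Gaussian parity, the total signed count is Kauffman's odd writhe \cite{KaS}. Lemma \ref{poly} is an elementary special case of the theorem of \cite{C1}, which extends work of Eisermann \cite{E}. The product (\ref{phi}) is modelled on the Magnus expansion of a free abelian group. Among later papers, \cite{C3} extends the construction to more labels and refers to \cite{CM} for the proof of the decomposition, while \cite{NNSW,SW} show that various polynomial invariants of long virtual knots are not of GPV finite-type.

Section \ref{S2} fixes the definitions and proves two lemmas on GPV invariants. Sections \ref{S3}, \ref{S4} and \ref{S5} prove Theorems \ref{T1}, \ref{T2} and \ref{T3} in turn. The Appendix has two examples concerning the wording of Theorem \ref{T2}(c).

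\section{Background}\label{S2}

\subsection{Diagrams and the Two Notions of Finite-Type}
A Gauss diagram is a finite, possibly empty, set of signed arrows on $S^1$ or $\R$, taken up to orientation preserving homeomorphism. A sum over $A\subset D$ runs over all subsets of the arrows of $D$. An \emph{invariant} is a $\Q$-valued function on diagrams that is unchanged by the Reidemeister moves \cite{GPV}.

The move $\Omega1$ deletes an arrow with adjacent endpoints. The move $\Omega2$ deletes two arrows of opposite signs with adjacent tails and adjacent heads. The move $\Omega3$ involves three arrows that join three disjoint intervals in pairs, and it transposes the two endpoints in each interval. For three positive arrows $a,b,c$, with subscripts marking tails and heads, it reads
\begin{equation}\label{R3}
(a_t\,b_t),\ (a_h\,c_t),\ (b_h\,c_h)\quad\leftrightarrow\quad(b_t\,a_t),\ (c_t\,a_h),\ (c_h\,b_h),
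\end{equation}
where the intervals may lie in any order. The moves $\Omega1$, $\Omega2$ and (\ref{R3}) generate all the others \cite[Theorem 1.2]{Pol}. The papers \cite{GPV,CM} use a generating list in which the three arrows of $\Omega3$ have a common sign. Everything below may be read with that list or with the list of all moves.

We write a move as $U\cup M\leftrightarrow U\cup M'$, where $U$ consists of the unaffected arrows. For $\Omega1$ and $\Omega2$ we take $M'=\emptyset$.

For $T\subset D$, let $D^T$ be obtained by \emph{switching} the arrows of $T$, that is, by changing both their directions and their signs. An invariant $u$ is of \emph{Kauffman finite-type} of order $\le n$, respectively of \emph{GPV finite-type} of order $\le n$, if
\[
\sum_{T\subset S}(-1)^{|T|}u(D^T)=0,\qquad\text{respectively}\qquad\sum_{T\subset S}(-1)^{|T|}u(D\setminus T)=0,
\]
whenever $S\subset D$ and $|S|>n$. The \emph{virtualization move} reverses one arrow and keeps its sign.

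\subsection{Parities}
In a \emph{labelled diagram}, each arrow is marked even or odd, arbitrarily. A \emph{labelled move} is a move between labelled diagrams in which every arrow present on both sides keeps its label and $M$ contains zero or two odd arrows. A \emph{parity} assigns a labelling $P(D)$ to every diagram $D$ so that every move becomes a labelled move. This restates the four axioms of \cite{CM}. We call $P$ a parity \emph{of flat virtual knots} if switching an arrow changes no label.

Two arrows \emph{cross} if their endpoints alternate. In the \emph{Gaussian parity}, an arrow is odd when it crosses an odd number of arrows. These labels are unchanged by switching and by virtualization.

\subsection{Parallel Copies}
Let $D$ have arrows $a_1,\dots,a_m$, and let $k\in\Z_{\ge0}^m$. Form $D(k)$ by replacing each $a_i$ with a narrow band of $k_i$ mutually noncrossing copies, all with the sign and direction of $a_i$.

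\begin{lemma}\label{poly}
If $u$ is of GPV finite-type, then $u(D(k))$ is a polynomial in $k$ with rational coefficients.
\end{lemma}
\begin{proof}
Put $c(A)=\sum_{T\subset A}(-1)^{|T|}u(A\setminus T)$, so that $u(E)=\sum_{A\subset E}c(A)$ by inclusion--exclusion. If $u$ has order $\le n$, then $c(A)=0$ for $|A|>n$. A subdiagram of $D(k)$ that keeps $j_i$ copies of each $a_i$ is $D(j)$. Hence
\[
u(D(k))=\sum_{j_1+\dots+j_m\le n}c(D(j))\binom{k_1}{j_1}\cdots\binom{k_m}{j_m}.\qedhere
\]
\end{proof}

Call an unlabelled diagram \emph{even} (\emph{odd}) if all of its arrows are even (odd) in the Gaussian parity.

\begin{lemma}\label{dense}
An invariant $u$ of GPV finite-type that vanishes on all even diagrams, or on all odd diagrams, is zero.
\end{lemma}
\begin{proof}
Fix $D$. In the first case, $D(t,\dots,t)$ is even for every even $t$. So the polynomial $u(D(t,\dots,t))$ is zero, and $t=1$ gives $u(D)=0$.

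In the second case, form $D_t$ by adding $t$ parallel short positive arrows around the tail of each even arrow of $D$. Each new arrow crosses that arrow and no other, so $D_t$ is odd for every odd $t$. By Lemma \ref{poly} applied to $D_1$, the function $u(D_t)$ is a polynomial in $t$. It is therefore zero, and $t=0$ gives $u(D)=0$.
\end{proof}

\section{Theorem 1: The Labelled Polyak Groups}\label{S3}

\subsection{Relations and Formulae}
To a move $\mu\colon U\cup M\leftrightarrow U\cup M'$ attach the formal sum
\[
\Delta(\mu)=\sum_{S\subset M}(U\cup S)-\sum_{S\subset M'}(U\cup S).
\]
The terms with $S=\emptyset$ cancel, and for $\Omega3$ so do those with $|S|=1$. This leaves one, three and eight terms for $\Omega1$, $\Omega2$ and $\Omega3$. For unlabelled moves these are the Polyak relations of \cite{GPV}. For labelled moves they are the relations Q1, Q2 and Q3 of \cite{CM}. The group $\mathscr{Q}_n$ is the free abelian group on labelled diagrams, modulo Q1, Q2, Q3 and the diagrams with more than $n$ arrows. Put
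\[
I(D)=\sum_{A\subset D}A,\qquad I[P](D)=I(P(D)),
\]
where subdiagrams inherit their labels, and let $I_n[P](D)$ be the class of $I[P](D)$ in $\mathscr{Q}_n$.

We identify a linear combination $F$ of diagrams with its coefficient function, extended linearly. The pairings $\langle F,X\rangle$ (unlabelled) and $\langle\langle F,X\rangle\rangle$ (labelled) are then just $F(X)$. A \emph{combinatorial formula} of order $\le n$ is an element of $\Hom(\mathscr{Q}_n,\Z)$. It has \emph{order $n$} if it is nonzero on some diagram with $n$ arrows. It is \emph{virtualization invariant} if $F(A)$ is unchanged when an arrow of $A$ is reversed, keeping its sign and label. In that case $v_F$ is unchanged by virtualization whenever the labels of $P$ are, as for the Gaussian parity.

\subsection{Invariance and Kauffman Finite-Type}
\begin{lemma}[proof of Theorem \ref{T1}]\label{inv}
The map $I_n[P]$ is unchanged by moves. If $P$ is a parity of flat virtual knots, then $\sum_{T\subset S}(-1)^{|T|}I_n[P](D^T)=0$ whenever $S\subset D$ and $|S|>n$.
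\end{lemma}
\begin{proof}
The parity turns any move into a labelled move $U\cup M\leftrightarrow U\cup M'$, and
\[
I(U\cup M)-I(U\cup M')=\sum_{W\subset U}\Delta(W\cup M\leftrightarrow W\cup M')
\]
is a sum of relations. For the second claim, the diagrams $D^T$ all carry the same labels. A set of at most $n$ arrows misses some $s\in S$, so its contributions for $T$ and $T\cup\{s\}$ cancel for each $T\subset S\setminus\{s\}$. Larger sets of arrows vanish in $\mathscr{Q}_n$.
\end{proof}

\section{Theorem 2: The Odd Arrow Group as a Polynomial Ring}\label{S4}

\subsection{The Product Formula and the Rank}
On $\R$, every arrow points left or right, and we put $\Lambda_n=\Z[x,y]/(x,y)^{n+1}$. On $S^1$, we declare every arrow to point left and put $\Lambda_n=\Z[x]/(x^{n+1})$; the index $r$ below is then always $0$. In both cases $\Lambda_n$ has a $\Z$-basis consisting of $1$ and $\rho$ further monomials.

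The elements $1+x$ and $1+y$ are units of $\Lambda_n$. For a labelled arrow $a$ of sign $\varepsilon=\pm1$, and for a labelled diagram $A$, define
\begin{equation}\label{phi}
w(a)=\begin{cases}1&\text{if $a$ is even,}\\(1+x)^{\varepsilon}&\text{if $a$ is odd and points left,}\\(1+y)^{\varepsilon}&\text{if $a$ is odd and points right,}\end{cases}
\qquad \varphi(A)=\prod_{a\in A}\bigl(w(a)-1\bigr).
\end{equation}
Expanding the product of the factors $1+(w(a)-1)$ gives
\begin{equation}\label{expand}
\sum_{S\subset A}\varphi(S)=\prod_{a\in A}w(a).
\end{equation}

\begin{lemma}[proof of Theorem \ref{T2}(a)]\label{ring}
The map $\varphi$ induces an isomorphism of groups $\mathscr{T}_n\to\Lambda_n$.
\end{lemma}
\begin{proof}
Clearly $\varphi$ kills every diagram with an even arrow or with more than $n$ arrows. For a labelled move $\mu$, equation (\ref{expand}) gives
\[
\varphi(\Delta(\mu))=\varphi(U)\Bigl(\prod_{a\in M}w(a)-\prod_{a\in M'}w(a)\Bigr).
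\]
This is zero: the arrow of $\Omega1$ has weight $1$, the arrows of $\Omega2$ have inverse weights, and $\Omega3$ changes no weight. So $\varphi$ is defined on $\mathscr{T}_n$.

Let $X_{l,r}$ consist of $l$ short arrows with head before tail, followed by $r$ short arrows with tail before head, all positive and labelled odd. Then $\varphi(X_{l,r})=x^ly^r$. These monomials, for $l+r\le n$, form a basis of $\Lambda_n$. It therefore suffices to show that the corresponding $X_{l,r}$ generate $\mathscr{T}_n$.

Let $A$ have $m\le n$ arrows, all labelled odd. By downward induction on $m$, we may work modulo diagrams with more than $m$ arrows. Next to a negative arrow of $A$, insert a positive odd arrow to form an $\Omega2$ pair. The relation Q2 then shows that making the negative arrow positive multiplies $A$ by $-1$. So we may assume that all arrows of $A$ are positive.

Two adjacent endpoints of distinct arrows of $A$ are two tails, a head and a tail, or two heads. Thus they form one of the intervals on one side of (\ref{R3}). Complete that side by inserting the third arrow, \emph{labelled even}, next to the two remaining endpoints. Six of the eight terms of Q3 contain this arrow and vanish in $\mathscr{T}_n$. The other two say that the adjacent endpoints of $A$ may be transposed.

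Such transpositions carry $A$ to some $X_{l,r}$. On $\R$, sort the endpoints while keeping the two ends of each arrow in their given order. On $S^1$, slide each head forward until it immediately precedes its own tail.
\end{proof}

Let $F_{l,r}(A)$ be the coefficient of $x^ly^r$ in $\varphi(A)$. By the lemma, the $F_{l,r}$ with $l+r\le n$ form a $\Z$-basis of $\Hom(\mathscr{T}_n,\Z)$ and a $\Q$-basis of $\Hom(\mathscr{T}_n,\Q)$. Since $\varphi(\emptyset)=1$, the $\rho$ formulae with $l+r\ge1$ form a basis of the reduced functionals in each case.

\subsection{The Invariants}
Let $\theta_L(D)$ and $\theta_R(D)$ be the sums of the signs of the odd arrows of $P(D)$ that point left and right. Equation (\ref{expand}) gives all the invariants at once:
\begin{equation}\label{binom}
\varphi(I[P](D))=(1+x)^{\theta_L(D)}(1+y)^{\theta_R(D)},\qquad\text{so}\qquad v_{F_{l,r}}=\binom{\theta_L}{l}\binom{\theta_R}{r}.
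\end{equation}

\begin{lemma}[proof of Theorem \ref{T2}(b)]\label{gauss}
Let $P$ be the Gaussian parity, and let $F\in\Hom(\mathscr{T}_n,\Q)$ be reduced and nonzero. Then $v_F$ is of Kauffman finite-type but not of GPV finite-type.
\end{lemma}
\begin{proof}
The first claim follows from Theorem \ref{T1}. By (\ref{binom}), $v_F$ is a nonzero polynomial without constant term in $\theta_L$ and $\theta_R$ (on $S^1$, in $\theta_L$ alone). So it vanishes on even diagrams. Now place side by side $l$ crossing pairs of positive left arrows and $r$ crossing pairs of positive right arrows. This gives $(\theta_L,\theta_R)=(2l,2r)$, and a nonzero polynomial cannot vanish at all such points. Thus $v_F\ne0$, and Lemma \ref{dense} applies.
\end{proof}

\subsection{Virtualization Invariant Formulae}
Put $\theta=\theta_L+\theta_R$. Write $t^n=\sum_{j=1}^n c_j\binom{t}{j}$, where $c_j$ is the number of surjections from an $n$-element set to a $j$-element set. Define
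\[
V_n=\sum_{1\le l+r\le n}c_{l+r}F_{l,r}.
\]

\begin{lemma}[proof of Theorem \ref{T2}(c)]\label{virt}
The formula $V_n$ is virtualization invariant and has order $n$. For every parity, its invariant is $\theta^n$, and this is of GPV finite-type only if it is zero.
\end{lemma}
\begin{proof}
The sum $\sum_{l+r=j}F_{l,r}(A)$ is the coefficient of $x^j$ in $\varphi(A)|_{y=x}$, which does not depend on the directions of the arrows. By (\ref{binom}), its invariant is $\binom{\theta}{j}$. So $V_n$ is virtualization invariant and $v_{V_n}=\theta^n$. The order is $n$ because $V_n(X_{n,0})=n!$.

Suppose that $\theta^n$ is nonzero and of GPV finite-type. Choose $D$ with the least number $m$ of arrows such that the polynomial $q(k)=\theta(D(k))^n$ of Lemma \ref{poly} is nonzero. Parallel copies of a lone arrow can be removed by $\Omega1$ moves, so $m\ge2$. By minimality, $q$ vanishes whenever some $k_i=0$. Hence
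\[
Nq(k)=k_1\cdots k_m\,g(k)
\]
for a positive integer $N$ and a polynomial $g$ with integer coefficients. The nonzero polynomial $q(k)\prod_{i<j}(k_i-k_j)$ cannot vanish on a product of infinite sets, so there is a tuple $p$ of distinct primes $p_i>N$ with $q(p)\ne0$. Each $p_i$ divides $q(p)$, and therefore divides the nonzero integer $\theta(D(p))$. But $|\theta|$ is at most the number of arrows, so
\[
p_1\cdots p_m\le|\theta(D(p))|\le p_1+\dots+p_m.
\]
This is impossible for two or more distinct primes.
\end{proof}

For the Gaussian parity, $\theta=2$ on a pair of crossing positive arrows, so $\theta^n\neq0$.

\section{Theorem 3: Even and Odd Parts}\label{S5}

\subsection{The Decomposition}
A \emph{GPV formula} is a finitely supported integer valued function $F$ on unlabelled diagrams that kills the Polyak relations. It is \emph{homogeneous of order $n$} if it is supported on diagrams with exactly $n$ arrows. For a labelled diagram $A$, let $\bar A$ be $A$ without its labels, and put
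\[
F^e(A)=\begin{cases}F(\bar A)&\text{if $A$ has no odd arrow,}\\0&\text{otherwise,}\end{cases}
\qquad F^o(A)=F(\bar A)-F^e(A).
\]
These are the even and odd parts defined in \cite{CM}.

\begin{lemma}[proof of Theorem \ref{T3}]\label{split}
Let $F$ be a homogeneous GPV formula of order $n$. Then $F^e\in\Hom(\mathscr{E}_n,\Z)$ and $F^o\in\Hom(\mathscr{O}_n,\Z)$, and $F\circ I=v_{F^e}+v_{F^o}$ for every parity.
\end{lemma}
\begin{proof}
Let $\mu$ be a labelled move. Forgetting labels turns $\Delta(\mu)$ into a Polyak relation, so the function $A\mapsto F(\bar A)$ kills it. So does $F^e$ if $\mu$ has no odd arrow. Otherwise $U$ contains an odd arrow or $M$ contains two. Then every term of $\Delta(\mu)$ left after cancellation has an odd arrow, and again $F^e(\Delta(\mu))=0$. By subtraction, $F^o$ also kills all relations.

By definition, $F^e$ and $F^o$ vanish on the diagrams that are set to zero in $\mathscr{E}_n$ and $\mathscr{O}_n$ respectively. Summing $F(\bar A)=F^e(A)+F^o(A)$ over $A\subset P(D)$ gives the decomposition.
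\end{proof}

\subsection{Neither Part is of GPV Finite-Type}
\begin{lemma}[proof of Theorem \ref{T3}]\label{parts}
Suppose in addition that $P$ is the Gaussian parity and that $F\circ I$ is nonconstant. Then $v_{F^e}$ and $v_{F^o}$ are of Kauffman finite-type, and neither is of GPV finite-type.
\end{lemma}
\begin{proof}
The first claim follows from Theorem \ref{T1}. The sum $F\circ I$ of the two parts is of GPV finite-type, because
\begin{equation}\label{gpv}
\sum_{T\subset S}(-1)^{|T|}I(D\setminus T)=\sum_{S\subset A\subset D}A.
\end{equation}
So if one part were of GPV finite-type, both would be. Since $F\circ I$ is nonconstant, we have $n\ge1$ and $F(\emptyset)=0$. Hence $v_{F^e}$ vanishes on odd diagrams, while $v_{F^o}$ vanishes on even diagrams. By Lemma \ref{dense} both parts would be zero, and so would $F\circ I$, a contradiction.
\end{proof}

\section{Appendix}

The two examples below explain the form of Theorem \ref{T2}(c). They are not used in the proofs.

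First, let $P$ label every arrow even. Then (\ref{gpv}) shows that every $v_F$ is of GPV finite-type. So no formula fails to be of GPV finite-type for all parities, and an exception is needed in (c).

Second, for an arbitrary parity, virtualization invariance has to be understood as a property of the formula. On $\R$, let $P(D)$ be the Gaussian labelling if the Gaussian invariant $\theta_L\theta_R$ vanishes on $D$, and the all-even labelling otherwise. This is a parity, because moves preserve the condition. By Q1, a formula $F$ of order $\le1$ factors through $\mathscr{T}_1$, so $F=\alpha F_{1,0}+\beta F_{0,1}+\gamma F_{0,0}$. On two crossing positive arrows, $v_F$ equals $2\alpha+\gamma$, $\gamma$ or $2\beta+\gamma$ according as two, one or none of them point left. For this parity, then, no formula of order $1$ gives a function $v_F$ that is unchanged by virtualization.

\end{document}
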